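\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{SConjecture}[subsection]{Singer's Conjecture}
\newtheorem{MTheorem}[subsection]{The Main Theorem}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gS}{\Sigma}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}

\title{The $\ell^2$-homology of flag Coxeter groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
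Schroeder proved that the Davis complex of an even Coxeter system whose nerve is a flag $3$-sphere has reduced $\ell^2$-homology only in dimension $2$. We give a short proof that uses neither evenness nor any form of geometrization. Call a set of generators \emph{null} if the $\ell^2$-cycles on its edges of the Cayley graph are limits of finite cycles. A trace identity attaches functions of finite energy to each set that is not null. An area estimate for these functions shows that the nerve bounds in the complex of null sets, which forces the whole generating set to be null.
\end{abstract}

\section{Introduction}

We are concerned with a case of the following prediction, in which $\cH_*$ stands for reduced $\ell^2$-homology.

\begin{SConjecture}\label{conj}
The universal cover of a closed aspherical $n$-manifold has $\cH_i=0$ whenever $2i\neq n$.
\end{SConjecture}

This is easy for $n\leq2$. For $n=3$ it follows from work of Lott and L\"uck \cite{LL} together with Perelman's geometrization theorem. For $n=4$, Poincar\'e duality reduces it to the vanishing of $\cH_1$.

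Coxeter groups supply many examples. Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$. A subset $T\subseteq S$ is \emph{spherical} if the subgroup $W_T$ it generates is finite. The nonempty spherical subsets are the simplices of the \emph{nerve} $L$. Thus $L$ is \emph{flag} exactly when every non-spherical subset contains a pair $a,b$ with $m_{ab}=\infty$. The group $W$ acts properly and cocompactly on its contractible Davis complex $\gS$, which is an $n$-manifold if $L$ triangulates $\BS^{n-1}$.

Davis and Okun \cite{DO} proved the conjecture for these manifolds when $n\leq4$ and $W$ is right-angled. Schroeder \cite{Sch} proved it when $n=4$, $L$ is flag and $W$ is \emph{even}, meaning that every finite $m_{st}$ with $s\neq t$ is even. Okun and Schreve \cite{OS} removed both hypotheses by cutting along walls and applying the reflection group trick. Mogilski \cite{Mog} deduced the flag case, with weights, from a vanishing theorem for nerves that are disks. Each of these proofs rests on the three-dimensional case, obtained from geometrization or from Andreev's theorem. For right-angled groups, Avramidi, Okun and Schreve \cite{AOS} have replaced that input by an argument with branched covers and skew fields. A recent preprint of OpenAI \cite{OAI} treats all closed aspherical $4$-manifolds, using convergence dynamics and the theory of cut points of continua.

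We give a direct proof of the following statement, which contains Schroeder's theorem.

\begin{MTheorem}\label{main}
If the nerve of a Coxeter system is a flag triangulation of $\BS^3$, then its Davis complex has $\cH_i(\gS)=0$ unless $i=2$.
\end{MTheorem}

The proof uses only standard facts on reduced words and the Davis complex, the von Neumann trace, and Poincar\'e duality. In particular, it does not assume the three-dimensional case, and it proves that case for flag nerves along the way.

In Section \ref{s:null} we define a simplicial complex $N\supseteq L$ of null subsets of $S$; the goal is to show that $S$ itself is null. In Section \ref{s:main} we use functions of finite energy to map large spheres in $\gS$ to $N$. Their images are homologous to $L$ and have volume tending to $0$. Hence $L$ bounds in $N$, and this can happen only if $S$ is null.

Several ingredients have precedents. Lemma \ref{l:union} is a version of the familiar principle that vanishing of $\cH_1$ spreads across subgroups with infinite intersection; see \cite{PT}, and \cite{AOS} for special subgroups. The trace in Lemma \ref{l:trace} is, for $T=S$, the expression of the first $\ell^2$-Betti number by electrical currents \cite{LP}. Reflections are used in modulus estimates for Coxeter groups in \cite{BK}, and our chain map is Whitney's device of integrating elementary forms \cite{Wh}. The phenomenon behind our area estimate, that finite-energy functions see only a one-dimensional space at infinity, also underlies \cite{OAI}. Here the reflections let us exploit it without constructing a boundary.

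\section{Coxeter systems and finite energy}

\noindent\textbf{Half-spaces.}
The Cayley graph $X$ has vertex set $W$ and one edge $\{w,ws\}$, labeled $s$, for each such pair. The group $W$ acts on it from the left. With $l$ denoting word length, put
\[
A_s=\{w\in W\mid l(sw)<l(w)\},\qquad \Des(w)=\{s\in S\mid w\in A_s\}.
\]
A \emph{spherical coset} is a coset $wW_T$ with $T$ spherical. We use three standard facts \cite[Chapters 3 and 4]{Davis}.
\begin{itemize}
\item[(C1)] Left multiplication by $s$ exchanges $A_s$ with its complement, and every edge between these two sets has the form $\{w,sw\}$.
\item[(C2)] If $s,t\in\Des(w)$ are distinct, then $m_{st}<\infty$, and some reduced word for $w$ begins with the alternating word $sts\cdots$ of length $m_{st}$.
\item[(C3)] For a spherical coset $x$, the set $\bigcup_{w\in x}\Des(w)$ is spherical. (It is $\Des$ of the longest element of $x$.)
\end{itemize}

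\begin{Lem}\label{l:disjoint}
Let $a,b,c\in S$ be distinct, with $m_{ab}=\infty$. Then $A_a\cap A_b=\emptyset$. If $c$ does not commute with $a$, then also $aA_b\cap A_c=\emptyset$.
\end{Lem}
\begin{proof}
The first claim is part of (C2). For the second, suppose $w\in A_b$ and $aw\in A_c$. Since $w\notin A_a$, we have $a,c\in\Des(aw)$. By (C2), a reduced word for $aw$ begins with $aca$, so one for $w$ begins with $ca$. Now $b,c\in\Des(w)$, so another reduced word for $w$ begins with $cb$. Therefore $cw\in A_a\cap A_b$, which is impossible.
\end{proof}

\noindent\textbf{The Davis complex.}
The simplices of $\gS$ are the chains $x_0\subset\dots\subset x_k$ of spherical cosets. The spherical subgroups span a subcomplex $K$. It is the cone, with apex $\{1\}$, on the barycentric subdivision of $L$, where $W_T$ is the barycenter of $T$. There is also a coarser invariant cell structure on $\gS$ whose $1$-skeleton is $X$ \cite[Chapter 7]{Davis}.

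Let $C$ be the Hilbert space of real square-summable $1$-chains on $X$, and let $B\subseteq C$ be the closure of the space of finite cycles. For $T\subseteq S$, let $Z_T\subseteq C$ consist of the cycles supported on edges with labels in $T$. As $\gS$ is simply connected,
\[
\cH_1(\gS)=Z_S/B.
\]

Let $e_s\in C$ be the edge from $s$ to $1$, so that $se_s=-e_s$. The von Neumann trace of a bounded equivariant operator $\Theta$ on $C$ is
\[
\tr\Theta=\tfrac12\sum_{s\in S}\langle\Theta e_s,e_s\rangle ,
\]
where the factor $\frac12$ accounts for edge stabilizers. It satisfies $\tr\Theta\Theta'=\tr\Theta'\Theta$, and $\tr\Theta^*\Theta>0$ if $\Theta\neq0$. The associated dimension has $\dim\ell^2(W)=1$ and is positive on nonzero Hilbert modules. For a bounded equivariant map, the dimensions of the kernel and of the closure of the image add up to that of the domain. See \cite[Chapter 1]{Luck} or \cite{DO}.

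\medskip
\noindent\textbf{Functions of finite energy.}
Let $\cD$ be the space of functions $f:W\to\BR$ whose coboundary $df$ lies in $C$. Integration along paths shows that $B^\perp=\{df\mid f\in\cD\}$. The space $\cD$ contains the constant function $\one$. It is closed under left translations, composition with Lipschitz functions, and changes on finite sets.

Write $\osc_xf=\max_xf-\min_xf$ for a spherical coset $x$. These cosets span connected subgraphs of bounded size, and each edge lies in boundedly many of them. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:osc}
\sum_x(\osc_xf)^2<\infty\qquad\text{for } f\in\cD.
\end{equation}

Call $f$ \emph{$s$-odd} if $f(sw)=-f(w)$ for all $w$. Let $\cD_s$ be the space of functions in $\cD$ that vanish on $A_s$.

\begin{Lem}\label{l:cut}
An $s$-odd function $f\in\cD$ is a sum $f^++f^-$, where $f^+\in\cD_s$ and $f^-\in\cD$ is supported in $A_s$.
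\end{Lem}
\begin{proof}
Let $f^-$ equal $f$ on $A_s$ and $0$ elsewhere. By (C1), $|df^-|=\frac12|df|$ on the edges leaving $A_s$. On all other edges $df^-$ is $df$ or $0$.
\end{proof}

\section{Null sets of generators}\label{s:null}

Call $T\subseteq S$ \emph{null} if $Z_T\subseteq B$. Thus $\cH_1(\gS)=0$ if and only if $S$ is null. Subsets of null sets are null. Spherical sets are null, since their edges form a graph with finite components. A pair $\{a,b\}$ with $m_{ab}=\infty$ is null, since its edges form disjoint lines and so $Z_{\{a,b\}}=0$.

\begin{Lem}\label{l:union}
If $T$ and $T'$ are null and $T\cap T'$ is not spherical, then $T\cup T'$ is null.
\end{Lem}
\begin{proof}
Suppose $V\subseteq S$ is not spherical. The chains on edges labeled in $V$ form a module of dimension $|V|/2$. Their boundaries are dense in $\ell^2(W)$, because a function orthogonal to all of them is constant on the infinite cosets $wW_V$. Hence $\dim Z_V=|V|/2-1$. This applies to $T$, $T'$, $T\cap T'$ and $T\cup T'$. As $Z_T\cap Z_{T'}=Z_{T\cap T'}$, we get
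\[
\dim\overline{Z_T+Z_{T'}}=\dim Z_T+\dim Z_{T'}-\dim Z_{T\cap T'}=\dim Z_{T\cup T'}.
\]
So $Z_{T\cup T'}=\overline{Z_T+Z_{T'}}\subseteq B$.
\end{proof}

\noindent\textbf{Sets that are not null.}
The next identity is the source of all our functions.

\begin{Lem}\label{l:trace}
If $T$ is not null, then $\one=\sum_{s\in T}f_s$ for some $s$-odd functions $f_s\in\cD$.
\end{Lem}
\begin{proof}
Let $P$ and $Q$ be the orthogonal projections of $C$ onto $B^\perp$ and $Z_T$. They are equivariant, and $PQ\neq0$ by hypothesis. For $s\in T$, choose $f_s\in\cD$ with $df_s=PQe_s$. Since $se_s=-e_s$, the function $f_s(w)+f_s(sw)$ is constant. After adding a constant, we may assume that $f_s$ is $s$-odd. Then
\[
2f_s(1)=f_s(1)-f_s(s)=\langle PQe_s,e_s\rangle .
\]
The cycle condition at the vertex $1$ says that $\sum_{s\in T}e_s$ is orthogonal to $Z_T$. So $\sum_{s\in T}df_s=0$, and $\sum_{s\in T}f_s$ is constant. Since $Qe_s=0$ for $s\notin T$, this constant is
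\[
\sum_{s\in T}f_s(1)=\tr PQ=\tr QPQ=\tr\,(PQ)^*(PQ)>0 .
\]
Divide by it.
\end{proof}

\begin{Lem}\label{l:unity}
If $L$ is flag and $T$ is not null, then $\one\in\sum_{s\in T}\cD_s$.
\end{Lem}
\begin{proof}
Since $T$ is not spherical, it contains $a,b$ with $m_{ab}=\infty$. If all the triples $\{a,b,c\}\subseteq T$ were null, Lemma \ref{l:union} would make $T$ null. So one of them is not, and Lemma \ref{l:trace} gives $\one=f_a+f_b+f_c$ with $f_s$ $s$-odd.

If $c$ commutes with both $a$ and $b$, replace each $f_s(w)$ by $\frac12(f_s(w)+f_s(cw))$. This preserves the identity and the oddness conditions, and it makes $f_c=0$. Otherwise we may assume, by symmetry, that $c$ does not commute with $a$.

Decompose each $f_s$ by Lemma \ref{l:cut}. We have $f_s^+\in\cD_s$. As $A_a$ and $A_b$ are disjoint, $f_a^-\in\cD_b$ and $f_b^-\in\cD_a$. Only $g=f_c^-$ remains, and only in the noncommuting case. The function $h(w)=g(w)-g(aw)$ is $a$-odd, so Lemma \ref{l:cut} gives $h^+\in\cD_a$ agreeing with $h$ outside $A_a$. For $w\in A_b$ we then have $g(w)-h^+(w)=g(aw)$, which is $0$ by Lemma \ref{l:disjoint}. Hence $g=h^++(g-h^+)\in\cD_a+\cD_b$.
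\end{proof}

\begin{Proposition}\label{p:cutoff}
If $L$ is flag, there are functions $u_s:W\to[0,1]$ in $\cD$, one for each $s\in S$, such that:
\begin{itemize}
\item[\rm(a)] $u_s=1$ on $A_s$;
\item[\rm(b)] $u_s=0$ on $W_T$ whenever $T$ is spherical and $s\notin T$;
\item[\rm(c)] for every spherical coset $x$, the set $U(x)=\{s\in S\mid \max_xu_s>0\}$ is null.
\end{itemize}
\end{Proposition}
\begin{proof}
For each non-null $T$, write $\one=\sum_{s\in T}g_{T,s}$ with $g_{T,s}\in\cD_s$. Put
\[
\phi_s=2|S|\sum_{T}|g_{T,s}|\ \in\cD_s,
\]
summing over the non-null $T$ that contain $s$. Given $w\in W$, every non-null $T$ contains an $s$ with $\phi_s(w)\geq2$. Therefore
\begin{equation}\label{e:small}
\{s\in S\mid\phi_s(w)<2\}\ \text{ is null for every } w\in W.
\end{equation}

Let $F$ be the union of the subgroups $W_T$, $T$ spherical, and of the spherical cosets $x$ with $\osc_x\phi_s>1$ for some $s$. By \eqref{e:osc}, $F$ is finite. Let $u_s$ be $0$ on $F-A_s$ and $\max(1-\phi_s,0)$ elsewhere. Then $u_s\in\cD$, and (a) and (b) hold.

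If $x\subseteq F$, then $U(x)=\bigcup_{w\in x}\Des(w)$, which is spherical by (C3), hence null. If $x\not\subseteq F$ and $s\in U(x)$, then $\phi_s<1$ at some point of $x$, and so $\phi_s<2$ on all of $x$. In this case $U(x)$ is null by \eqref{e:small}.
\end{proof}

\section{The $\ell^2$-homology of the Davis complex}\label{s:main}

Assume now that $L$ is a flag triangulation of a closed connected oriented manifold of dimension $d\geq2$, with fundamental cycle $[L]$. The case we need is $L=\BS^3$. Let $N\supseteq L$ be the simplicial complex whose simplices are the nonempty null sets. From here on, chains are finite oriented simplicial chains with real coefficients.

\begin{Proposition}\label{p:bounds}
The cycle $[L]$ is a boundary in $N$.
\end{Proposition}
\begin{proof}
\textbf{A chain map.} Identify the oriented simplex $[s_0,\dots,s_k]$ with $s_0\wedge\dots\wedge s_k\in\Lambda^{k+1}\BR^S$, and let $\|\cdot\|$ be the $\ell^1$-norm in this basis. Then $\|y\wedge y'\|\leq\|y\|\,\|y'\|$. If $y_0,\dots,y_k\in\BR^S$ each have coordinate sum $1$, multilinearity gives
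\[
\partial(y_0\wedge\dots\wedge y_k)=\sum_i(-1)^i\,y_0\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_k .
\]

Let $\gS'$ be the subcomplex of $\gS$ spanned by the vertices other than $\{1\}$. For a vertex $x$ of $\gS'$, use Proposition \ref{p:cutoff} to define
\[
v(x)=\sum_{s\in S}\bigl(\max\nolimits_x u_s\bigr)\,s,\qquad \lambda(x)=\frac{v(x)}{\|v(x)\|}.
\]
Here $\|v(x)\|\geq1$ by (a), since $x$ meets some $A_s$. For a simplex $x_0\subset\dots\subset x_k$, put
\[
\lambda[x_0,\dots,x_k]=\lambda(x_0)\wedge\dots\wedge\lambda(x_k).
\]
All the factors are supported in $U(x_k)$, which is null by (c). So $\lambda$ is a chain map from $\gS'$ to $N$.

\textbf{Finite volume.} Put $\delta(x)=\sum_s\osc_xu_s$, and let $\sigma$ be a $d$-simplex $x_0\subset\dots\subset x_d$ of $\gS'$. We have $\|v(x_i)-v(x_0)\|\leq\delta(x_d)$, and hence $\|\lambda(x_i)-\lambda(x_0)\|\leq2\delta(x_d)$. Subtracting the first factor of $\lambda\sigma$ from each of the others gives $\|\lambda\sigma\|\leq(2\delta(x_d))^d$. Each coset is the largest vertex of boundedly many simplices. Since $d\geq2$, \eqref{e:osc} yields
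\begin{equation}\label{e:volume}
\sum_{\dim\sigma=d}\|\lambda\sigma\|<\infty .
\end{equation}

\textbf{Large spheres.} Let $z_0$ be the barycentric subdivision of $[L]$, viewed in $K$, and let $\kappa$ be the cone on it, so that $\partial\kappa=z_0$. By (a) and (b), $\lambda(W_T)=\frac1{|T|}\sum_{s\in T}s$. Thus each of the $(d+1)!$ coherently oriented pieces of a $d$-simplex of $L$ is sent to $1/(d+1)!$ times that simplex. Hence $\lambda z_0=[L]$.

Write $z_0=\sum_s\mu_s$, where $\mu_s$ collects the simplices with smallest vertex $\{1,s\}$. Then $s\mu_s=\mu_s$. For $r\geq0$, define
\[
z_r=\partial\sum_{l(w)\leq r}(-1)^{l(w)}w\kappa
=(-1)^r\sum_{\substack{l(w)=r\\ l(ws)=r+1}}w\mu_s .
\]
The second equality holds because the terms $w\mu_s$ and $ws\mu_s$ cancel when both occur. The simplices of $w\mu_s$ have smallest vertex $\{w,ws\}$. So each simplex appears in at most one $z_r$, with coefficient $\pm1$, and \eqref{e:volume} gives $\|\lambda z_r\|\to0$.

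For $w\neq1$, the chain $w\kappa$ lies in $\gS'$. Therefore $z_0-z_r$ bounds in $\gS'$, and $[L]-\lambda z_r$ bounds in $N$. The $d$-boundaries of $N$ form a finite-dimensional vector space, so they include the limit $[L]$.
\end{proof}

\begin{Theorem}\label{t:H1}
If $L$ is a flag triangulation of a closed connected orientable manifold of dimension $d\geq2$, then $\cH_1(\gS)=0$.
\end{Theorem}
\begin{proof}
Write $[L]=\partial y$ in $N$, and split $y$ as $\sum_My_M$, where $M$ runs over the maximal null sets and $y_M$ is supported on subsets of $M$. By Lemma \ref{l:union}, a non-spherical simplex lies in at most one $M$, so it appears in at most one $\partial y_M$. It does not appear in their sum $[L]$, so it appears in none. Each $\partial y_M$ is therefore a $d$-cycle of $L$, that is, a multiple of $[L]$. One of these multiples is nonzero, and it involves every vertex of $L$. The corresponding $M$ is $S$, so $S$ is null.
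\end{proof}

\begin{proof}[Proof of the Main Theorem]
The group $W$ is infinite, so $\cH_0(\gS)=0$. Theorem \ref{t:H1} gives $\cH_1(\gS)=0$. A torsion-free subgroup of finite index in $W$ acts freely and cocompactly on the $4$-manifold $\gS$, so Poincar\'e duality \cite[Theorem 1.35(3)]{Luck} shows that $\cH_i(\gS)$ vanishes if and only if $\cH_{4-i}(\gS)$ does. Hence $\cH_3(\gS)=\cH_4(\gS)=0$, and there are no cells of higher dimension.
\end{proof}

The same deduction for $L=\BS^2$ shows that $\cH_*(\gS)=0$, which is the three-dimensional case for flag nerves.

\begin{Remark}
If one grants the three-dimensional case, as \cite{Sch,OS,Mog} do, then Lemma \ref{l:union} alone proves that $S$ is null when $L$ is a flag $3$-sphere. Indeed, the set $V_s$ of neighbors of $s$ in $L$ generates a Coxeter group whose nerve is a flag $2$-sphere, so $V_s$ is null. For adjacent $s$ and $t$, the set $V_s\cap V_t$ spans a circle, so it is not spherical. Since $L$ is connected, $S=\bigcup_sV_s$ is null.
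\end{Remark}

\begin{Remark}
Let $W$ be right-angled, and let $L$ be a closed orientable surface of genus $g$, with $n_i$ simplices of dimension $i$. Then $\cH_0(\gS)=\cH_1(\gS)=0$. Also $\cH_3(\gS)=0$, since the coefficients of a $3$-cycle on the infinite connected pseudomanifold $\gS$ have constant absolute value. Hence $\dim\cH_2(\gS)$ is the Euler characteristic $1-n_0/2+n_1/4-n_2/8=g$. This is the value conjectured in \cite[Conjecture 11.5.1]{DO}; the torus is treated in \cite{AOS}.
\end{Remark}

\end{document}
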